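\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\D}{\mathrm{D^b}}
\newcommand{\EEnd}{\mathcal{E}\mathit{nd}}
\newcommand{\RGamma}{\mathrm{R}\Gamma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\per}{per}
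\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

\title[Lifting derived equivalences of crepant resolutions]{Lifting derived equivalences to deformations of crepant resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a derived equivalence between two crepant resolutions, relative to their common affine base, lifts along every formal deformation of the first resolution and determines the deformation of the second. A prescribed pair of deformations admits a lift if and only if the equivalence matches their periods. For equivalences given by tilting bundles, this reduces to a condition on determinants at the singular points of codimension two. These necessary and sufficient conditions replace the goodness, strictness and codimension hypotheses in Hara's lifting theorems. We also prove Hara's conjecture that every stratified Atiyah flop admits a tilting-type equivalence.
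\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $X_0=\Spec R_0$ be a normal Gorenstein affine variety of dimension $n$, with projective crepant resolutions $\phi_0:Y_0\to X_0$ and $\phi_0':Y_0'\to X_0$. Bondal and Orlov conjectured that $\D(Y_0)\simeq\D(Y_0')$. Tilting bundles $T_0$, $T_0'$ and an $R_0$-algebra isomorphism $\End(T_0)\simeq\End(T_0')$ produce such an equivalence. Following Hara \cite{Har17}, we call it \emph{tilting-type}. It is \emph{good} if both bundles have a trivial line bundle as a summand, and \emph{strict} if they agree over the smooth locus of $X_0$.

Hara studied whether it lifts to a deformation $Y\to X\leftarrow Y'$, and proved the following \cite[Theorems 1.3 and 1.4]{Har17}.
\begin{itemize}
\item Over an Artinian base, a strict tilting-type equivalence lifts if both exceptional loci have codimension at least three.
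\item Over a complete local base, or with a good $\Gm$-action, a good and strict tilting-type equivalence lifts if $\codim\Sing X_0\ge3$.
\end{itemize}
For the $A_1$ surface singularity he exhibited one equivalence that lifts and one that does not. The aim of this article is to decide exactly which equivalences lift.

For compact varieties the problem has a longer history. Toda \cite{Tod09} lifted Fourier--Mukai equivalences to first order, allowing noncommutative and twisted deformations, and applied this to flops. Lieblich and Olsson \cite{LO15} deformed a Fourier--Mukai partner by regarding it as a moduli space of complexes; our proof of Theorem \ref{intro exist} is a local version of that idea. Rienks \cite{Rie24} gave a Hodge-theoretic lifting criterion for compact Calabi--Yau varieties. Kurama \cite{Kur26}, extending work of Moore, identified the twisted deformation functors of derived equivalent smooth proper varieties with $H^0(\bigwedge^2\Theta)=0$. Our varieties are not proper, and they carry many bivector fields.

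\subsection{Results}
An \emph{equivalence over $X_0$} is a Fourier--Mukai equivalence whose kernel is supported on $Y_0\times_{X_0}Y_0'$ and is a shifted line bundle on the diagonal over the smooth locus. Every tilting-type equivalence is of this kind. Fix an equivalence $\Phi_0:\D(Y_0)\to\D(Y_0')$ over $X_0$.

\medskip\noindent
\textbf{$\bullet$ Infinitesimal and complete local deformations.}
Let $X$ be a deformation of $X_0$ over an Artinian or complete local ring. Write $\Res(Y_0/X)$ for the set of deformations $Y\to X$ of $\phi_0$. The first theorem has no further hypothesis.

\begin{thm}[= Theorems \ref{thm exist}, \ref{thm complete}]\label{intro exist}
For every $Y\in\Res(Y_0/X)$ there is exactly one $Y'\in\Res(Y_0'/X)$ such that $\Phi_0$ lifts to an equivalence $\D(Y)\to\D(Y')$ over $X$. The lift is unique, and it is tilting-type if $\Phi_0$ is.
\end{thm}

So a lift can fail to exist only because a different $Y'$ was prescribed. To recognize the correct one, let $\omega$ be a relative $n$-form over an affine open subset $W\subset X_0$. Its de Rham class on $Y$ is the \emph{period} $\per_Y(\omega)$. The class $\ch_n$ of the kernel of $\Phi_0$ gives a map $\gamma_*:H^n(\phi_0^{-1}W,\CC)\to H^n(\phi_0'^{-1}W,\CC)$. Over a non-Artinian base, the conditions below are imposed modulo every power of the maximal ideal.

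\begin{thm}[= Theorems \ref{thm period}, \ref{thm complete}]\label{intro period}
Let $Y\in\Res(Y_0/X)$ and $Y'\in\Res(Y_0'/X)$. Then $\Phi_0$ lifts to $\D(Y)\to\D(Y')$ if and only if $\gamma_*\per_Y(\omega)=\per_{Y'}(\omega)$ for all $W$ and $\omega$.
\end{thm}

In particular, liftability depends only on a cohomology class of the kernel.

\medskip\noindent
\textbf{$\bullet$ Tilting-type equivalences.}
Here the obstruction lives at finitely many points, and we can also treat deformations with a good $\Gm$-action preserving $X_0$.

\begin{thm}[= Theorems \ref{thm det}, \ref{thm complete}, \ref{thm graded}]\label{intro tilting}
Let $Y\to X\leftarrow Y'$ be an infinitesimal, complete local or $\Gm$-equivariant deformation. A tilting-type equivalence $\Phi_0$ lifts to a tilting-type equivalence if and only if the determinants of corresponding summands of the lifted tilting bundles match (Definition \ref{def det}) at every singular point of $X_0$ of codimension two. In particular, if $\codim\Sing X_0\ge3$, then every tilting-type equivalence lifts.
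\end{thm}

Over an Artinian or complete base, \emph{every} equivalence over $X_0$ lifts if $\phi_0'$ is small, or if $Y_0'$ has a tilting bundle and $\codim\Sing X_0\ge3$ (Corollary \ref{cor auto}). The tilting bundle cannot be dispensed with, even for an isolated threefold singularity (Example \ref{eg quintic}).

These results do not decide whether, over an integral base, some other equivalence lifts when $\Phi_0$ does not. That is an instance of the Bondal--Orlov conjecture, and we leave it open. Over a nonreduced base the answer is negative (Example \ref{eg A1}).

\medskip\noindent
\textbf{$\bullet$ Stratified Atiyah flops.}
Cautis \cite{Cau12} proved that these flops induce derived equivalences. Hara found tilting-type ones for $2r\le N-2$ and conjectured that they exist for $2r=N-1$ and $2r=N$ \cite[Conjecture 7.4]{Har17}.

\begin{thm}[= Theorem \ref{thm Atiyah}]
For all $r\ge1$ and $N\ge2r$, the stratified Atiyah flop on $\Gr(r,N)$ admits a strict tilting-type equivalence.
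\end{thm}

\subsection{Plan of the article}
Section \ref{sec prelim} collects vanishing results and deformation theory. Section \ref{sec equiv} introduces equivalences over $X$. Section \ref{sec inf} proves the three lifting theorems over Artinian rings. Sections \ref{sec complete} and \ref{sec graded} treat the other bases. Section \ref{sec eg} contains the application to flops and the counter-examples.

\subsection{Notations}
We work over $\CC$, except in the proof of Theorem \ref{thm Atiyah}. Local base rings are Noetherian $\CC$-algebras with residue field $\CC$.
\begin{itemize}
\item $Z=\Sing X_0$, $U_0=X_0\setminus Z$ and $E=\phi_0^{-1}(Z)$. We regard $U_0$ as an open subset of $Y_0$ and of $Y_0'$.
\item $\Theta$ is the tangent sheaf.
\item A \emph{small extension} is a surjection $A\to\bar A$ of Artinian local rings with kernel $(\eps)\simeq\CC$.
\item $\add T$ is the category of summands of finite direct sums of copies of $T$.
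\end{itemize}

\section{Preliminaries}\label{sec prelim}

\subsection{Tilting bundles}
A vector bundle $T$ on a scheme $Y$ projective over a Noetherian ring is \emph{tilting} if $\Ext^{>0}(T,T)=0$ and $T$ generates $\mathrm D(\Qcoh Y)$. This property is preserved by flat extension of the ring. We use the following facts.
\begin{enumerate}
\item[(T1)] $\RHom(T,-):\D(Y)\to\D(\End T)$ is an equivalence \cite[Lemma 3.3]{TU10}.
\item[(T2)] On a crepant resolution, $\End T$ is a maximal Cohen--Macaulay module, by Grothendieck duality \cite[Corollary 2.5]{Har17}.
\item[(T3)] A tilting bundle lifts uniquely to a deformation over an Artinian ring, or over a complete local ring as in Section \ref{sec complete}. The lift is tilting, and its endomorphism algebra is flat over the base and compatible with base change \cite[Theorem 3.4]{Kar15}.
\end{enumerate}
The proof of (T3) uses only the vanishing of $\Ext^{>0}$, Grothendieck's existence theorem and Nakayama's lemma, so it applies equally over $\ZZ_p$.

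\subsection{Local cohomologies}
Since $X_0$ is normal with rational singularities,
\begin{equation}\label{eq rat}
H^{>0}(Y_0,\OO)=0,\qquad H^i_E(Y_0,\OO)=H^i_Z(X_0,\OO)=0\quad(i\le1).
\end{equation}
Let $\pi:\widetilde Y\to X_0$ be a projective resolution, $F$ a vector bundle on $\widetilde Y$ and $B\subset X_0$ a closed subset. Grothendieck duality gives
\begin{equation}\label{eq dual}
\RGamma_{\pi^{-1}B}(\widetilde Y,F^\vee\otimes\omega_{\widetilde Y})\simeq\RHom_{R_0}\bigl(\RGamma(\widetilde Y,F),\RGamma_B(\omega_{X_0})\bigr).
\end{equation}
As $R_0$ is Gorenstein, $\RGamma_B(\omega_{X_0})$ is represented by a complex whose term of degree $c$ is the sum of the injective hulls of the points of $B$ of codimension $c$ in $X_0$. This proves the next lemma.

\begin{lem}\label{lem dual}
If $H^{c-1}(\widetilde Y,F)_x=0$ for every $x\in B$, where $c=\codim_{X_0}x$, then $H^1_{\pi^{-1}B}(\widetilde Y,F^\vee\otimes\omega_{\widetilde Y})=0$.
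\end{lem}

\begin{lem}\label{lem pure}
Suppose that $Y_0$ has a tilting bundle. Then an element of the $R_0$-module $H^1_E(Y_0,\Theta)$ that vanishes at all points of $Z$ of codimension two in $X_0$ is zero.
\end{lem}

\begin{proof}
By the Hochschild--Kostant--Rosenberg theorem, $H^q(Y_0,\Omega^1)$ is a summand of the Hochschild homology $\mathrm{HH}_{1-q}(Y_0)\simeq\mathrm{HH}_{1-q}(\End T_0)$. It therefore vanishes for $q\ge2$, as observed in \cite{BH13}. Apply Lemma \ref{lem dual} to $F=\Omega^1\otimes\omega_{Y_0}$, recalling that $\omega_{Y_0}=\phi_0^*\omega_{X_0}$. We get $H^1_{\phi_0^{-1}B}(Y_0,\Theta)=0$ for every closed $B\subset Z$ of codimension at least three in $X_0$. Since $\Theta$ is torsion free, this group is the submodule of $H^1_E(Y_0,\Theta)$ supported on $B$.
\end{proof}

\begin{lem}\label{lem log}
Suppose that $\pi$ is an isomorphism over $U_0$ and that $\widetilde E=\pi^{-1}(Z)_{\mathrm{red}}$ is a simple normal crossing divisor with components $E_k$.
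\begin{enumerate}
\item $H^{c-1}(\widetilde Y,\Omega^1(\log\widetilde E))_x=0$ for every $x\in Z$ of codimension $c$ in $X_0$.
\item The restriction $H^1_{\widetilde E}(\widetilde Y,\Omega^{n-1})\to\bigoplus_kH^1(E_k,\omega_{E_k})$ is injective.
\end{enumerate}
\end{lem}

\begin{proof}
The local vanishing theorem of Kebekus and Schnell \cite[Theorem 1.10]{KS21} says that $R^{c-1}\pi_*\Omega^1(\log\widetilde E)=0$ for a log resolution of a $c$-dimensional complex variety with rational singularities, $c\ge2$. Choose $z_1,\dots,z_{n-c}\in R_0$ giving a transcendence basis of the residue field of $x$, and put $K=\CC(z_1,\dots,z_{n-c})$. Then $x$ lies on the $c$-dimensional generic fibre of $X_0\to\mathbb A^{n-c}$. Since $\overline K\simeq\CC$ as fields, the theorem gives $H^{c-1}(\widetilde Y_K,\Omega^1_{\widetilde Y_K/K}(\log\widetilde E_K))=0$. On $\widetilde Y_K$, the sheaf $\Omega^1(\log\widetilde E)$ is an extension of this relative sheaf by a trivial bundle, which has no higher cohomology. This proves (1).

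Lemma \ref{lem dual} now gives $H^1_{\widetilde E}(\Omega^{n-1}(\log\widetilde E)(-\widetilde E))=0$. So (2) follows from the exact sequence
\[0\to\Omega^{n-1}(\log\widetilde E)(-\widetilde E)\to\Omega^{n-1}\to\textstyle\bigoplus_k\omega_{E_k}\to0.\qedhere\]
\end{proof}

\subsection{Deformation of resolutions and lift of complexes}\label{subsec def}
Let $X=\Spec R$ be a flat deformation of $X_0$ over an Artinian local ring $A$. Put $U=X|_{U_0}$ and let $j:U_0\to Y_0$ be the inclusion. We denote by $\Res(Y_0/X)$ the set of isomorphism classes of flat deformations $Y$ of $Y_0$ with an $A$-morphism $Y\to X$ extending $\phi_0$.

Such a morphism is an isomorphism over $U$. Conversely, an isomorphism of deformations $Y|_{U_0}\simeq U$ extends to a morphism $Y\to X$, since \eqref{eq rat} and induction on the length of $A$ give $\Gamma(Y,\OO)=\Gamma(U,\OO)=R$. The map $\OO_Y\to j_*\OO_U$ is injective. Thus an element of $\Res(Y_0/X)$ has no nontrivial automorphisms and is determined by a subsheaf of $j_*\OO_U$. By \eqref{eq rat}, line bundles lift uniquely from $Y_0$ to $Y$; in particular $Y\to X$ is projective.

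Suppose that $Y^1,Y^2\in\Res(Y_0/X)$ have the same reduction under a small extension $A\to\bar A$. On the members $V_i$ of an affine cover of $Y_0$ they are isomorphic as lifts. Hence
\[\OO_{Y^2}|_{V_i}=(1+\eps v_i)\,\OO_{Y^1}|_{V_i}\]
for vector fields $v_i$ on $V_i\cap U_0$, unique modulo $\Gamma(V_i,\Theta)$. The \emph{difference class}
\[\xi=(v_i)\in H^0(Y_0,j_*\Theta_{U_0}/\Theta_{Y_0})=H^1_E(Y_0,\Theta)\]
vanishes if and only if $Y^1=Y^2$.

Finally, let $M$ be smooth over $A$, and let $\bar P$ be a perfect complex on $M\otimes_A\bar A$ with derived central fibre $P_0$. Assume $\Ext^{<0}(P_0,P_0)=0$. By \cite[Theorem 3.1.1]{Lie06}, the obstruction to lifting $\bar P$ to $M$ lies in $\Ext^2(P_0,P_0)$. If it vanishes, the lifts form a torsor under $\Ext^1(P_0,P_0)$, and each lift has automorphism group $\Ext^0(P_0,P_0)$. All this is compatible with restriction to open subsets.

\section{Equivalences over the base}\label{sec equiv}

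Keep $A$ Artinian. Let $Y\in\Res(Y_0/X)$ and $Y'\in\Res(Y_0'/X)$, and let $p_1,p_2$ be the projections from $Y\times_AY'$.

\begin{defi}
A \emph{kernel over $X$} is a perfect complex $P$ on $Y\times_AY'$, supported on the closed set $S=Y_0\times_{X_0}Y_0'$, such that $P|_{U\times_AU}\simeq\Delta_*\NN[m]$ for a line bundle $\NN$ on $U$ and an integer $m$. If
\[\Phi_P=Rp_{2*}(P\otimes^{\mathrm L}p_1^*-):\D(Y)\to\D(Y')\]
is an equivalence, we call it an \emph{equivalence over $X$}. Equivalences with isomorphic kernels are identified. A \emph{lift} of an equivalence $\Phi_0=\Phi_{P_0}$ over $X_0$ is a functor $\Phi_P$, where $P$ is a kernel over $X$ with $P\otimes_A^{\mathrm L}\CC\simeq P_0$.
\end{defi}

Since $S$ is proper over both factors, $\Phi_P$ has a right adjoint with kernel $P^\vee\otimes p_1^*\omega_{Y/A}[n]$.

\begin{lem}\label{lem ext}
Let $\Phi_{P_0}$ be an equivalence over $X_0$. For affine open $V_0\subset Y_0'$ there are isomorphisms
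\[\Gamma(V_0,\textstyle\bigwedge^i\Theta)\simeq\Ext^i_{Y_0\times V_0}(P_0,P_0),\]
compatible with restriction. For $i=0$ this is multiplication by functions, and for $i=1$ it is the Kodaira--Spencer map of $P_0$ as a family over $V_0$. The groups with $i<0$ vanish.
\end{lem}

\begin{proof}
The two convolutions of $P_0$ with the adjoint kernel fix all skyscraper sheaves and the structure sheaf, so they are the structure sheaves of the diagonals. Hence convolution with $P_0$ is an equivalence $\mathrm D(\Qcoh(Y_0'\times B))\to\mathrm D(\Qcoh(Y_0\times B))$ for every affine $B$, compatible with base change in $B$. It sends the structure sheaf of the graph of $g:B\to Y_0'$ to the derived pull-back $(1\times g)^*P_0$. This reduces the lemma to $P_0=\OO_\Delta$, where it is the usual Koszul computation.
\end{proof}

\begin{lem}
Every lift $\Phi_P$ of an equivalence over $X_0$ is an $R$-linear equivalence.
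\end{lem}

\begin{proof}
The functor and its adjunction commute with push-forward from the central fibres. So the unit and counit are isomorphisms on objects pushed forward from them, and these objects generate the bounded derived categories. By Lemma \ref{lem ext} and induction on the length of $A$, the restriction $\End(P)\to\End(P|_{U\times_AU})$ is injective. Hence the two actions of $R$ on $P$ agree.
\end{proof}

\begin{lem}\label{lem tilt}
A tilting-type equivalence determined by $(T,T')$ is an equivalence over $X$, and $T'|_U\simeq T|_U\otimes\NN$ compatibly with the action of $\Lambda=\End T\simeq\End T'$. Every lift of a tilting-type equivalence determined by $(T_0,T_0')$ is tilting-type, and is determined by lifts of $T_0$, of $T_0'$ and of the algebra isomorphism.
\end{lem}

\begin{proof}
The kernel is the object corresponding to the bimodule $\Lambda$ under (T1), applied to the tilting bundle $T^\vee\boxtimes T'$. By (T3) its formation commutes with derived reduction to the smooth central fibre, so it is perfect. It also commutes with localization on $X\times_AX$. The bimodule is $R$-central, which gives the support condition. Morita theory gives the assertions over $U$.

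If $\Phi$ lifts $\Phi_0$ and $T$ lifts $T_0$, then $\Phi(T)$ has derived central fibre $T_0'$. So it is the tilting bundle lifting $T_0'$, and $\Phi$ induces the required $R$-algebra isomorphism.
\end{proof}

For tilting-type equivalences, our notion of lift therefore agrees with \cite[Definition 3.7]{Har17}.

\section{Infinitesimal deformation of crepant resolutions}\label{sec inf}

In this section $A$ is Artinian and $\Phi_0=\Phi_{P_0}$ is an equivalence over $X_0$.

\subsection{Existence and uniqueness}

\begin{thm}\label{thm exist}
For every $Y\in\Res(Y_0/X)$ there is a unique $Y'\in\Res(Y_0'/X)$ such that $\Phi_0$ lifts to $\D(Y)\to\D(Y')$. The lift is unique.
\end{thm}

\begin{proof}
We use induction on the length of $A$. Let $A\to\bar A$ be a small extension and $(\bar Y',\bar P)$ the solution over $\bar A$. A \emph{local solution} on an affine open $V_0\subset Y_0'$ is a flat lift $V$ of $\bar Y'|_{V_0}$ together with a lift $P_V$ of $\bar P$ to $Y\times_AV$. The identifications of the reductions are part of the data.

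\smallskip\noindent\textbf{Step 1. Local solutions exist.}
If $V_0\subset U_0$, then $\bar P$ is a shifted line bundle on the diagonal over $V_0$. Lifting this line bundle gives a local solution with $V=U|_{V_0}$, which we call standard.

For general $V_0$, choose any lift $V$. By Lemma \ref{lem ext}, the obstruction to finding $P_V$ is a bivector field on $V_0$. Over a nonempty affine open subset of $V_0\cap U_0$, the lift $V$ is isomorphic to the lift given by $U$, so the obstruction vanishes there. It therefore vanishes on $V_0$.

\smallskip\noindent\textbf{Step 2. Local solutions are canonically isomorphic.}
Let $(V,P_V)$ and $(V',P_{V'})$ be two local solutions on $V_0$. The isomorphisms of lifts $V\simeq V'$ form a torsor under $\Gamma(V_0,\Theta)$. Pull-back by the automorphism $1+\eps v$ of $V$ translates the class of $P_V$ by the Kodaira--Spencer class of $v$. By Lemma \ref{lem ext}, exactly one isomorphism $V\simeq V'$ makes $P_V$ and $P_{V'}$ isomorphic as lifts. The isomorphism of complexes is then unique up to $1+\eps\Gamma(V_0,\OO)$.

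\smallskip\noindent\textbf{Step 3. Gluing.}
Choose local solutions on a finite affine cover. By Step 2 the schemes $V$ glue to a deformation $Y'$. Choose isomorphisms between the complexes on the double overlaps. Their failure to satisfy the cocycle condition is a class in $H^2(Y_0',\OO)=0$, so we may assume that they satisfy it. As the negative Ext groups vanish, the complexes glue to a perfect complex $P$ lifting $\bar P$ \cite[Tag 0D6C]{Sta}.

Comparison with the standard solutions gives an isomorphism $Y'|_{U_0}\simeq U$ under which $P|_{U\times_AU}$ is a shifted line bundle on the diagonal. By Section \ref{subsec def}, $Y'\in\Res(Y_0'/X)$, and $P$ is a kernel over $X$.

Any other solution $(Y_1',P_1)$ reduces to $(\bar Y',\bar P)$ by induction. The isomorphisms of Step 2 glue to $Y_1'\simeq Y'$. This is the identity on $U$, because there it preserves the scheme-theoretic supports of the kernels. Finally $P_1\simeq P$, because $H^1(Y_0',\OO)=0$.
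\end{proof}

We write $\Phi_0(Y)$ for this $Y'$. Every deformation $Y$ of $Y_0$ lies over the deformation $\Spec\Gamma(Y,\OO)$ of $X_0$. Applying the theorem also to $\Phi_0^{-1}$, we obtain an isomorphism of deformation functors $\Def Y_0\simeq\Def Y_0'$ over $\Def X_0$.

\begin{cor}\label{cor auto}
Assume that $\phi_0'$ is small, or that $Y_0'$ has a tilting bundle and $\codim Z\ge3$. Then every equivalence over $X_0$ lifts to $\D(Y)\to\D(Y')$, for all $Y\in\Res(Y_0/X)$ and $Y'\in\Res(Y_0'/X)$.
\end{cor}

\begin{proof}
All difference classes on $Y_0'$ vanish: in the first case because $j_*\Theta_{U_0}=\Theta_{Y_0'}$, and in the second by Lemma \ref{lem pure}. Thus $\Res(Y_0'/X)$ has at most one element, and $Y'=\Phi_0(Y)$.
\end{proof}

\subsection{Periods}
For an affine open $W\subset X_0$, a subscript $W$ denotes the preimage of $W$. A \emph{top form over $W$} is a section $\omega$ of $\Omega^n_{U/A}$ over $U_0\cap W$. Let $Y\in\Res(Y_0/X)$. By crepancy and \eqref{eq rat}, $\omega$ extends uniquely to $Y_W$, and every $\omega_0\in\Gamma(W,\omega_{X_0})$ is the reduction of a top form. The holomorphic de Rham complex of $Y/A$ resolves the constant sheaf $A$. So $\omega$ has a class
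\[\per_Y(\omega)\in H^n(Y_{0,W},\CC)\otimes A.\]

The following Torelli theorem is classical for Du Val singularities; see \cite{Nam10} for periods of symplectic forms. For isolated singularities, the group $H^1_E(\Omega^{n-1})$ used in the proof was studied in \cite{Gro97,FL22}.

\begin{prop}\label{prop torelli}
If $Y^1,Y^2\in\Res(Y_0/X)$ have the same periods for all $W$ and $\omega$, then $Y^1=Y^2$.
\end{prop}

\begin{proof}
By induction we may assume that $Y^1$ and $Y^2$ agree modulo $\eps$. Suppose that their difference class $\xi=(v_i)$ is nonzero.

The local isomorphisms $1+\eps v_i$, together with the Cartan homotopies $\eps\iota_{v_i-v_j}$ between them, give a map of \v Cech--de Rham complexes which is the identity on the constant sheaf $A$. Computing with this map, $\per_{Y^2}(\omega)-\per_{Y^1}(\omega)$ is $\pm\eps$ times the class of the cocycle
\[c(\omega_0)=\bigl(d\iota_{v_i}\omega_0,\ \iota_{v_j-v_i}\omega_0\bigr).\]
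Here $d\iota_{v_i}\omega_0$ is regular because $\omega$ is regular on both $Y^1$ and $Y^2$. By hypothesis, $c(\omega_0)$ is zero in $H^n(Y_{0,W},\CC)$ for all $W$ and $\omega_0$.

Choose $W$ and a generator $\omega_0$ of $\omega_{X_0}|_W$ such that $\iota_\xi\omega_0\in H^1_E(Y_{0,W},\Omega^{n-1})$ is nonzero. Take $\widetilde Y$ as in Lemma \ref{lem log} and dominating $Y_0$. A rational form on $Y_0$ whose pull-back is regular is itself regular. So $\iota_\xi\omega_0$ remains nonzero in $H^1_{\widetilde E}(\widetilde Y_W,\Omega^{n-1})$. By Lemma \ref{lem log}(2), it has a nonzero restriction $s\in H^1(E_{k,W},\omega_{E_k})$ for some $k$. Since $\dim E_k=n-1$, the pull-back of $c(g\omega_0)$ to $E_k$ is the image of $gs$ under
\[H^1(E_{k,W'},\omega_{E_k})\to H^n(E_{k,W'},\CC),\]
for any function $g$ on an affine open $W'\subset W$. So all these images vanish.

Let $B=\pi(E_k)\cap W$ and $l=\dim B$. By Koll\'ar's theorem \cite[Theorem 2.1]{Kol86}, $R^1\pi_*\omega_{E_k}$ is torsion free on $B$. Hence $s$ is nonzero at a general closed point $b\in B$. After shrinking $W$ around $b$, we may assume that $B$ and $E_{k,W}\to B$ are smooth, and that $z_1,\dots,z_l\in\OO(W)$ are \'etale coordinates on $B$ whose only common zero on $B$ is $b$. Take $g=(z_1\cdots z_l)^{-1}$. The iterated Poincar\'e residue of $gs$ along the fibre $F$ over $b$ is the nonzero class
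\[s(b)/(dz_1\wedge\dots\wedge dz_l)\in H^1(F,\omega_F).\]
As $F$ is smooth and projective, this group injects into $H^{n-l}(F,\CC)$. So the image of $gs$ in $H^n(E_{k,W'},\CC)$ is nonzero, a contradiction.
\end{proof}

Put $\gamma=(-1)^m\ch_n(P_0)\in H^{2n}_S(Y_0\times Y_0',\CC)$, using the Chern character with supports. It defines maps
\[\gamma_*=p_{2*}(\gamma\cup p_1^*-):H^n(Y_{0,W},\CC)\to H^n(Y'_{0,W},\CC),\]
which we extend $A$-linearly.

\begin{thm}\label{thm period}
Let $Y\in\Res(Y_0/X)$ and $Y'\in\Res(Y_0'/X)$. Then $\Phi_0$ lifts to $\D(Y)\to\D(Y')$ if and only if $\gamma_*\per_Y(\omega)=\per_{Y'}(\omega)$ for every top form $\omega$ over every affine open $W\subset X_0$.
\end{thm}

\begin{proof}
Suppose that $P$ is a lift, and put $M=Y_W\times_AY'_W$. The construction of Chern classes with supports \cite{Gil81} gives a class $(-1)^m\ch_n(P)\in\mathbb H^{2n}_S(M,\Omega^{\ge n}_{M/A})$. Its image in Betti cohomology with coefficients in $A$ is $\gamma\otimes1$, since both are induced by the same universal class on $B\mathrm{GL}$; compare \cite{Blo72}.

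Multiplying by $p_1^*\omega$ gives an element of $\mathbb H^{3n}_S(M,\Omega^{\ge2n}_{M/A})=H^n_S(M,\Omega^{2n}_{M/A})$. Its trace along $p_2$ is a form $\omega'\in\Gamma(Y'_W,\Omega^n_{Y'/A})$. The trace is compatible with integration along the fibres, so $\per_{Y'}(\omega')=\gamma_*\per_Y(\omega)$. Over $U$, the class $(-1)^m\ch_n(P)=\ch_n(\Delta_*\NN)$ is the fundamental class of the diagonal. Hence $\omega'=\omega$.

Conversely, assume the equality of periods. By what we have just proved, $Y'$ and $\Phi_0(Y)$ have the same periods. They are equal by Proposition \ref{prop torelli}.
\end{proof}

\subsection{Tilting-type equivalences}
Let $\Phi_0$ be determined by $(T_0,T_0')$, with common endomorphism algebra $\Lambda_0$. Fix $Y\in\Res(Y_0/X)$ and $Y'\in\Res(Y_0'/X)$. For $x\in Z$ of codimension two in $X_0$, a subscript $(x)$ denotes base change to the strict henselization of $X$ at $x$. An idempotent $e\in\Lambda_{0,(x)}$ cuts out summands of $T_{0,(x)}$ and $T'_{0,(x)}$. They lift uniquely to bundles $T_e$ on $Y_{(x)}$ and $T_e'$ on $Y'_{(x)}$.

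\begin{defi}\label{def det}
The \emph{determinants match at $x$} if there is a line bundle $\NN$ on $U_{(x)}$ such that, for every idempotent $e$,
\[\det T_e'\simeq\det T_e\otimes\NN^{\otimes\rk T_e}\quad\text{on }U_{(x)}.\]
\end{defi}

\begin{thm}\label{thm det}
The equivalence $\Phi_0$ lifts to a tilting-type equivalence $\D(Y)\to\D(Y')$ if and only if the determinants match at every $x\in Z$ of codimension two in $X_0$.
\end{thm}

\begin{proof}
Necessity follows from Lemma \ref{lem tilt} by lifting idempotents.

For the converse put $Y''=\Phi_0(Y)$, so that the determinants match both for $(Y,Y')$ and for $(Y,Y'')$. By induction we may assume that $Y'$ and $Y''$ agree modulo $\eps$. Let $\xi=(v_i)\in H^1_{E'}(Y_0',\Theta)$ be the difference class, where $E'=\phi_0'^{-1}(Z)$. By Lemma \ref{lem pure} it suffices to show that $\xi$ vanishes on $Y'_{0,(x)}$ for each $x$. We work over the strict henselization and drop the subscript.

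The ring $\Lambda_0$ is now semiperfect, so the summands of $T_0'$ generate $K_0(Y_0')$. For a line bundle $L_0$ on $Y_0'$, write $[L_0]-[\OO]$ as an integral combination of these summands and take determinants. The combination has rank zero, so the powers of $\NN$ cancel. We conclude that the lifts of $L_0$ to $Y'$ and to $Y''$ are isomorphic on $U$.

If $L_0$ has transition functions $g_{ij}$, these two lifts differ on $U$ by a cocycle $1+\eps(v_i(g_{ij})/g_{ij}+h_{ij})$ with $h_{ij}$ regular on $V_i\cap V_j$. Its class is
\[\xi\cup c_1(L_0)\in H^2_{E'}(Y_0',\OO)\simeq H^1(U_0,\OO).\]
The last group injects into $\operatorname{Pic}U$, because $\Gamma(U,\OO)=R$ and units lift along $R\to R/\eps R$. Thus $\xi\cup c_1(L_0)=0$ for every $L_0$.

Now $Y_0'$ is the minimal resolution of a rational double point, and $E'$ is a simple normal crossing divisor. Apply Lemma \ref{lem log}(1) on an \'etale neighbourhood of $x$. Together with the residue sequence, it shows that the Chern classes of the exceptional curves generate $H^1(Y_0',\Omega^1)$. By \eqref{eq dual}, cup product identifies $H^1_{E'}(\Theta)$ with $\Hom_{R_0}(H^1(\Omega^1),H^2_{E'}(\OO))$. Hence $\xi=0$.
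\end{proof}

\begin{rem}
The lift of a good equivalence is good, by the uniqueness in (T3). If $\codim Z\ge3$, the lift of a strict equivalence is strict, because $H^1(U_0,\EEnd\,T_0)=H^2_Z(\Lambda_0)=0$ by (T2).
\end{rem}

\section{Deformation over a complete local ring}\label{sec complete}

Let $(D,d)$ be a complete local ring, not necessarily Cohen--Macaulay. Let $X=\Spec R$ be a flat deformation of $X_0$ with $R$ Noetherian and $d$-adically complete, as Grothendieck's existence theorem requires. A subscript $k$ denotes reduction modulo $d^{k+1}$. Let $\Res(Y_0/X)$ be the set of isomorphism classes of projective $X$-schemes that are flat deformations of $Y_0$ over $D$. A \emph{lift} of $\Phi_0$ is a compatible system of lifts $\Phi_k$ over the $X_k$.

\begin{thm}\label{thm complete}
Theorems \ref{thm exist}, \ref{thm period}, \ref{thm det} and Corollary \ref{cor auto} hold over $D$, with the conditions on periods and determinants imposed for every $k$. A lift induces an equivalence $\D(Y)\simeq\D(Y')$, which is tilting-type if $\Phi_0$ is.
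\end{thm}

\begin{proof}
Ample line bundles lift, so the existence theorem gives $\Res(Y_0'/X)=\varprojlim\Res(Y_0'/X_k)$. By uniqueness, the schemes and kernels supplied by Theorem \ref{thm exist} are compatible as $k$ varies. This proves the first assertion.

The $\Phi_k$ and their adjoints have finite cohomological amplitude. So they are also equivalences of the bounded above coherent derived categories $\mathrm D^-$. Formal GAGA \cite[Theorem 8.5.0.3]{Lur} says that $\mathrm D^-(Y)=\varprojlim\mathrm D^-(Y_k)$ as $\infty$-categories. We obtain an equivalence $\mathrm D^-(Y)\simeq\mathrm D^-(Y')$. It identifies the perfect complexes, since perfectness is detected on the central fibre. It then identifies the bounded complexes, which are those $F$ with $\RHom(G,F)$ bounded for all perfect $G$.

In the tilting-type case, let $T$ be the lift of $T_0$. The bundles $\Phi_k(T_k)$ algebraize to the lift $T'$ of $T_0'$, and $\End T=\varprojlim\End T_k\simeq\varprojlim\End T_k'=\End T'$ as $R$-algebras.
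\end{proof}

\section{Deformation with an action of $\Gm$}\label{sec graded}

Let $Y\to X\leftarrow Y'$ be a deformation over a pointed affine variety $(\Spec D,d)$, with $X=\Spec R$ a variety and both morphisms projective and $\Gm$-equivariant. Assume that the action on $X$ is \emph{good}, that is, $R$ is nonnegatively graded with $\CC$ in degree zero. Assume also that the vertex $o$ lies over $d$. Let $\mathfrak m$ be its ideal. A hat denotes base change to the $\mathfrak m$-adic completion $\widehat R$.

By a theorem of Kaledin, every tilting bundle on $\widehat Y$ is the pull-back of an equivariant tilting bundle on $Y$; see \cite[Theorem 1.8]{Kal08} and \cite[Theorem 6.2]{Har17}. We adapt his use of the Euler derivation to algebra isomorphisms.

\begin{prop}\label{prop alg}
Every tilting-type equivalence $\D(\widehat Y)\to\D(\widehat Y')$ is the completion of one determined by equivariant tilting bundles on $Y$, $Y'$ and a graded $R$-algebra isomorphism.
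\end{prop}

\begin{proof}
Let $T$, $T_1'$ be equivariant tilting bundles inducing the given ones. Let $\Lambda,\Lambda'$ be their endomorphism algebras and $\alpha:\widehat\Lambda\to\widehat\Lambda'$ the given isomorphism.

First we show that every $\widehat R$-linear derivation of $\widehat\Lambda$ is inner. The morphism $Y\to X$ is an isomorphism over an open set $U\supset U_0$. The module $\widehat\Lambda$ is flat over $D$, and its central fibre is maximal Cohen--Macaulay by (T2). Hence it has depth at least two along the complement of $\widehat U$, and $\widehat\Lambda=\Gamma(\widehat U,\EEnd\,\widehat T)$. An $\OO$-linear derivation of $\EEnd\,\widehat T$ is the commutator with a unique traceless section. This proves the claim.

Let $\partial,\partial'$ be the Euler derivations of $\widehat\Lambda,\widehat\Lambda'$. They agree on $\widehat R$, so $\alpha^{-1}\partial'\alpha-\partial=[c,-]$ for some $c\in\widehat\Lambda$. Regard $\widehat B=\widehat\Lambda'$ as a $(\widehat\Lambda',\widehat\Lambda)$-bimodule through $\alpha$, and put $\nabla b=\partial'b+b\,\alpha(c)$. Then
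\[\nabla(\lambda'b\lambda)=(\partial'\lambda')b\lambda+\lambda'(\nabla b)\lambda+\lambda'b(\partial\lambda).\]
So $\nabla$ acts on the finite-dimensional spaces $\widehat B/\mathfrak m^k\widehat B$, and an element of degree $i$ of $\Lambda$ or $\Lambda'$ shifts generalized eigenvalues by $i$. If $\Sigma$ is the spectrum on $\widehat B/\mathfrak m\widehat B$, the spectrum on $\mathfrak m^k\widehat B/\mathfrak m^{k+1}\widehat B$ lies in $\Sigma+\ZZ_{\ge k}$. Hence $\widehat B$ is the product of its finite-dimensional generalized eigenspaces $B_s$. Their sum $B$ is a sub-bimodule, finitely generated over $R$, with completion $\widehat B$. We grade it by placing $B_s$ in degree $\lfloor\operatorname{Re}s\rfloor$.

Completion is exact and faithful on finitely generated graded modules, so $B$ is an invertible bimodule. Let $T'\in\add T_1'$ be the equivariant bundle with $\Hom(T',T_1')=B$. It is tilting, and $\End T'\simeq\Lambda$ as graded $R$-algebras. After completion $T'$ becomes $\widehat T_1'$, and this isomorphism becomes the given one.
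\end{proof}

\begin{thm}\label{thm graded}
Assume that $X_0$ is $\Gm$-stable. A tilting-type equivalence $\Phi_0$ is the restriction to the central fibres of a tilting-type equivalence $\D(Y)\to\D(Y')$ if and only if the condition of Theorem \ref{thm det} holds modulo every power of $d$. In that case the latter equivalence can be chosen equivariant.
\end{thm}

\begin{proof}
Necessity follows from Theorem \ref{thm det}. Conversely, Theorem \ref{thm complete} gives a lift over the $d$-adic completion of $R$, and hence over $\widehat R$. Proposition \ref{prop alg} gives an equivariant tilting-type equivalence. Its restriction $\Psi_0$, determined by bundles $(S_0,S_0')$, agrees with $\Phi_0$ after completion at $o$. It remains to prove $\Psi_0=\Phi_0$.

Since $\Ext^1(T_0,T_0)=0$, the Euler vector field of $Y_0$ lifts to a derivation of $T_0$. The same holds for $S_0$. The cokernel of
\[\Hom(S_0,T_0)\otimes_{R_0}\Hom(T_0,S_0)\to\End T_0\]
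inherits a derivation, so its annihilator is homogeneous. It vanishes at $o$, hence everywhere. Together with the symmetric argument, this gives $\add T_0=\add S_0$. Likewise $\add T_0'=\add S_0'$.

Thus $\Phi_0$ and $\Psi_0$ differ by an invertible $R_0$-central bimodule $B_0$ over $\Gamma=\End S_0$, which is trivial after completion. The $R_0$-module of bimodule maps $\Gamma\to B_0$ is reflexive of rank one and free at $o$. It is free, because the class group of the normal graded ring $R_0$ injects into that of its localization at $o$ \cite[Corollary 10.3]{Fos73}. A generator $\Gamma\to B_0$ is an isomorphism over $U_0$ by Morita theory. It is an isomorphism everywhere, since both modules are reflexive.
\end{proof}

Here $T_0$ and $T_0'$ may have been replaced by other bundles with the same additive closures; the equivalence is unchanged. If $X_0$ is not stable, the first paragraph of the proof still gives an equivariant tilting-type equivalence that lifts $\Phi_0$ after completion at $o$.

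\section{Examples}\label{sec eg}

\subsection{Stratified Atiyah flops}
Let $V=\CC^N$ and $2\le2r\le N$. Put $G=\Gr(r,V)$, $G'=\Gr(N-r,V)=\Gr(r,V^\vee)$ and $g=\dim G$. The two sides of the flop are
\begin{align*}
Y&=\{(L,M,\tau)\in G\times\End V\times\CC\mid M(V)\subset L,\ M=\tau\text{ on }L\},\\
Y'&=\{(L',M,\tau)\in G'\times\End V\times\CC\mid M(L')=0,\ M=\tau\text{ on }V/L'\}.
\end{align*}
In the coordinates of \cite[Section 7.1]{Har17}, $M=t-A$ and $\tau=2t$. Let $X=\Spec R$ be their common image in $\End V\times\CC$, with the scaling action of $\Gm$.

The fibres over $\tau=0$ are the crepant resolutions $T^*G$ and $T^*G'$ of $X_0=\{M^2=0,\ \rk M\le r\}$, which is normal \cite{KP79}. By the graded Nakayama lemma, $\RGamma(Y,\OO)=R=\RGamma(Y',\OO)$. Both morphisms to $X$ are isomorphisms over $U=X\setminus\Sing X_0$, whose complement has codimension at least three.

If $2r<N$, then $\codim_{X_0}\Sing X_0=2(N-2r+1)\ge4$. By Theorem \ref{thm graded}, every tilting-type equivalence for the stratified Mukai flop then lifts. Such equivalences exist by \cite[Theorem 7.1]{Har17}; see \cite{Tse24} for explicit bundles when $r=2$. The case $2r=N$ needs a construction, which we give for all $r$.

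\begin{thm}\label{thm Atiyah}
There is a strict tilting-type equivalence $\D(Y)\simeq\D(Y')$.
\end{thm}

The method of obtaining tilting bundles from differential operators in characteristic $p$ comes from \cite{BMR08} and \cite{Kal08}. Boger \cite{Bog15} used quantizations in this way to compare different symplectic resolutions. We apply the method to the total spaces of the deformations.

\begin{proof}
All the schemes above are defined over $\ZZ$. We invert an integer so that the properties just listed, and crepancy, hold over the resulting ring and modulo all remaining primes.

\smallskip\noindent\textbf{Step 1. Two algebras of differential operators.}
Let $C\to G$ be the $\Gm$-torsor of nonzero decomposable vectors in $\bigwedge^rV$. Let $\mathcal D$ be the sheaf on $G$ of $\Gm$-invariant crystalline differential operators on $C$, and $h\in\mathcal D$ the Euler field. Define $\mathcal D'$ and $h'$ on $G'$ in the same way, using $V^\vee$. Then $\operatorname{gr}\mathcal D=\OO_Y$ and $\operatorname{gr}\mathcal D'=\OO_{Y'}$. The operator given by $x\in\mathfrak g=\mathfrak{sl}(V)$ has symbol $-\tr(xM)$ on both sides. The symbols of $h$ and $h'$ are $\tau$ and $-\tau$.

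These symbols generate $R$, since $\tr M=r\tau$. So $\mathsf U=\Gamma(\mathcal D)$ and $\mathsf U'=\Gamma(\mathcal D')$ are quotients of $\mathrm U(\mathfrak g)[h]$ and $\mathrm U(\mathfrak g)[h']$. Also $\mathcal D$ and $\mathcal D'$ have no higher cohomology, so the formation of $\mathsf U$ and $\mathsf U'$ commutes with reduction modulo $p$.

An element $u(h)$ maps to zero in $\mathsf U$ if and only if it kills all functions on $C_{\mathbb Q}$, that is, if and only if $u(s)$ kills $H^0(G_{\mathbb Q},\OO(s))$ for every $s\ge0$. The corresponding representations for $G'$ are the duals of these. Hence $x\mapsto-x$, $h\mapsto h'$ defines an anti-isomorphism $\mathsf U\to\mathsf U'$. On the other hand, $C$ has an $\mathrm{SL}(V)$-invariant volume form of weight $N$. Taking formal adjoints gives the anti-automorphism $x\mapsto-x$, $h\mapsto-h-N$ of $\mathsf U$. The composite is an isomorphism
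\begin{equation}\label{eq iso}
\mathsf U\simeq\mathsf U',\qquad x\mapsto x,\quad h\mapsto-h'-N.
\end{equation}

\smallskip\noindent\textbf{Step 2. Splitting bundles.}
Reduce modulo a large prime $p>2g+N$. We work over $\mathbb F_p$ and identify schemes with their Frobenius twists. By \cite[Section 2.3]{BMR08}, the map $v\mapsto v^p-v^{[p]}$ makes $\mathcal D$ a coherent sheaf of algebras on $Y$, which is Azumaya of rank $p^{2g}$ over its centre $\OO_Y[h]/(h^p-h-\tau)$. The generators of $R$ act by $x^p-x^{[p]}$ and $h^p-h$. Since \eqref{eq iso} sends $h^p-h$ to $-(h'^p-h')$, it is $R$-linear.

Complete at the vertex. For $a\in\mathbb F_p$, the equation $h^p-h=\tau$ has a unique root $h_a\in\mathbb F_p[[\tau]]$ with constant term $a$. So $\widehat{\mathcal D}$ is a product of Azumaya algebras $\mathcal A_a$ on $\widehat Y$, none of which has higher cohomology. With the analogous notation on $\widehat Y'$, \eqref{eq iso} gives an isomorphism of $\widehat R$-algebras $\Gamma(\mathcal A_a)\simeq\Gamma(\mathcal A'_{-a-N})$.

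The fibre over the vertex is the zero section $G$ of the vector bundle $Y$. There $\mathcal A_a$ acts on the Frobenius push-forward of $\OO(a)$, which has rank $p^g$, so $\mathcal A_a$ splits. The obstructions to extending the splitting to the infinitesimal neighbourhoods of $G$ lie in the graded pieces of $H^2(Y,\OO)=0$. By the existence theorem, $\mathcal A_a=\EEnd(F_a)$ for a vector bundle $F_a$ on $\widehat Y$. Similarly $\mathcal A'_a=\EEnd(F'_a)$.

\smallskip\noindent\textbf{Step 3. Generation.}
View $C$ as the quotient of the space of $N\times r$ matrices of rank $r$ by $\mathrm{SL}_r$. The maximal minors $x_I$ of the coordinates, and $\partial_I$ of the partial derivatives, descend to operators on $C$ of weights $1$ and $-1$. They satisfy the Capelli identity
\begin{equation}\label{eq capelli}
\textstyle\sum_Ix_I\partial_I=h(h+1)\cdots(h+r-1).
\end{equation}
Indeed, it suffices to check this over $\mathbb Q$ on the highest weight vectors $x_I^s$, where it is Cayley's identity.

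Suppose that $K\in\mathrm D(\Qcoh\widehat Y)$ satisfies $\RGamma(F_a\otimes K)=0$. Pushing forward along the affine morphism $\widehat Y\to G$, regard $\mathcal M=F_a\otimes K$ as a complex of $\mathcal D$-modules. Differential operators on $C$ act on $\bigoplus_j\mathcal M(j)$, where $\mathcal M(j)=\OO(j)\otimes_{\OO_G}\mathcal M$, and $h$ acts on $\mathcal M(j)$ by $h_a+j$. Assume that
\begin{equation}\label{eq range}
a+1,\ a+2,\ \dots,\ a+g+r-1\quad\text{are nonzero in }\mathbb F_p.
\end{equation}
For $1\le j\le g$, the identity \eqref{eq capelli} then exhibits the complex of abelian sheaves $\mathcal M(j)$ as a retract of a sum of copies of $\mathcal M(j-1)$. Hence $\RGamma(\mathcal M(j))=0$ for $0\le j\le g$. Since $\bigoplus_{j=0}^g\OO(-j)$ generates $\mathrm D(\Qcoh G)$ \cite[Lemma 3.2.2]{VdB04}, we get $\mathcal M=0$ and $K=0$. So $F_a^\vee$ is tilting. The same argument applies on $\widehat Y'$.

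Both $a=g$ and $a=-g-N$ satisfy \eqref{eq range}. Thus $T=F_g^\vee$ and $T'=(F'_{-g-N})^\vee$ are tilting bundles whose endomorphism algebras are isomorphic over $\widehat R$.

\smallskip\noindent\textbf{Step 4. Return to characteristic zero.}
On $\widehat U$ the bundles $T$ and $T'$ differ by a line bundle. It extends to the regular scheme $\widehat Y'$, so after twisting $T'$ we may assume $T|_{\widehat U}\simeq T'|_{\widehat U}$. The module $\End T$ is maximal Cohen--Macaulay, and the complement of $\widehat U$ has codimension at least three. Therefore
\[\End T=H^0(\widehat U,\EEnd\,T),\qquad H^1(\widehat U,\EEnd\,T)=0,\]
and likewise for $T'$.

Let $\widetilde R$ be the completion of $R_{\ZZ_p}$ along the vertex. By (T3), both bundles lift to tilting bundles over $\widetilde R$. The vanishing of $H^1$ lets us lift the isomorphism on $\widehat U$ modulo every power of $p$. The description of $\End T$ persists modulo these powers by induction. So the lifted bundles have isomorphic endomorphism algebras over $\widetilde R$.

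An embedding $\ZZ_p\subset\CC$ gives a homomorphism $\widetilde R\to\widehat R_\CC$. It is flat by the local criterion, being flat modulo every power of the ideal of the vertex. We obtain a tilting-type equivalence over $\widehat R_\CC$, and Proposition \ref{prop alg} gives one between $\D(Y)$ and $\D(Y')$. Twisting the bundle on $Y'$ by a line bundle, as above, makes it strict.
\end{proof}

\subsection{Counter-examples}

\begin{eg}\label{eg A1}
Let $Y,Y'$ be the two small resolutions of $X=\{xy=z^2-t^2\}$, viewed as deformations of $Y_0=Y_0'=T^*\mathbb P^1$. Up to a common factor, the periods of the standard $2$-form are $t$ and $-t$. By Theorem \ref{thm period}, an autoequivalence over $X_0$ can lift only if $\gamma_*=-1$ on $H^2(Y_0,\CC)$. This explains why the identity fails to lift in \cite[Section 7.2]{Har17}.

Modulo $t^2$ the family $X$ is trivial, so $\Res(Y_0/X)$ also contains the trivial deformation, on which this form has period zero. Hence there is no equivalence over $X$ at all between the trivial deformation and $Y'$ modulo $t^2$.
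\end{eg}

\begin{eg}\label{eg quintic}
This example rests on the familiar fact that a ruled surface over a curve of positive genus in a Calabi--Yau threefold can disappear under deformation; see \cite{Gro97,FL22}. Let $f(y_1,y_2,y_3)$ define a smooth plane quintic, let $q(y_1,y_2,y_3)$ be a nonzero quadratic form, and put
\[X=\{x^2-t^2q^2=f\}\to\mathbb A^1_t.\]
The threefold $X_0$ has an isolated singularity.

Blow up the origin of the $y$-space. In the chart $y=(e,ez_1,ez_2)$, put $x=e^2u$, $\tilde f=f(1,z_1,z_2)$ and $\tilde q=q(1,z_1,z_2)$. This gives a projective modification of $X$ with local equation
\[(u-t\tilde q)(u+t\tilde q)=e\tilde f.\]
It is crepant, since $dy_1\,dy_2\,dy_3/x=de\,dz_1\,dz_2/u$. Its central fibre has transversal $A_1$ singularities along the quintic curve and is smooth elsewhere.

Let $Y^\pm$ be the blow-up of the ideal $(u\mp t\tilde q,e)$. Both are smooth over $\mathbb A^1$, with the same crepant resolution $Y_0$ as central fibre. One chart of $Y^\pm$ has coordinate $v^\pm=(u\mp t\tilde q)/e$ and equation $\tilde f=v^\pm(ev^\pm\pm2t\tilde q)$. These two charts have the same central fibre. But
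\[v^-=v^++2t\tilde q/e,\]
and $\tilde q/e$ has a pole along the ruled surface $e=\tilde f=0$. So $Y^+\ne Y^-$ in $\Res(Y_0/X)$, already modulo $t^2$.

The identity of $\D(Y_0)$ lifts to the identity of $\D(Y^+)$. By Theorem \ref{thm exist}, it does not lift to $\D(Y^+)\to\D(Y^-)$. Thus $\codim\Sing X_0\ge3$ alone is not sufficient in Corollary \ref{cor auto}.
\end{eg}

\end{document}
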